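# EXACT SOLUTIONS WITHOUT SYMMETRY IN INFLATIONARY MODELS WITH SEVERAL SCALAR FIELDS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fine tuning of the potential produces a scalar field model for a given Friedmann–Robertson–Walker scale factor. The method is extended here to metrics with no symmetry. Every spacetime that obeys the null energy condition strictly is an exact solution for 19 canonical scalar fields with a suitable potential, and the non-strict condition is necessary. For analytic metrics nine fields are enough locally, and this number cannot be lowered. A single fixed potential has solutions that approximate all globally hyperbolic spacetimes obeying the condition. Explicit inhomogeneous and anisotropic versions of exponential type and power law inflation are given.

## 1. Introduction

An inflationary model couples Einstein's equations to nonlinear scalar fields, whose potential drives the expansion. Theory does not fix this potential. One can therefore prescribe the geometry and look for a potential that supports it exactly.

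For Friedmann–Robertson–Walker (FRW) universes this was done by Ellis and Madsen [1]. Barrow [2] obtained further solutions by prescribing the field. Chervon, Zhuravlev and Shchigolev [3], who call the approach fine tuning of the potential, found exponential type and power law solutions for open, flat and closed universes. General solutions by quadratures were later given in [4], and integrable models with curvature and matter in [5]. All these metrics are homogeneous and isotropic.

Without symmetry, Krongos and Torre [6] characterised the metrics produced by one scalar field. These are very special, since their Ricci tensor differs from a multiple of the metric by a tensor of rank at most one. The closest work to ours is that of Nashed and Nojiri [7] (see also [8]). They realise an arbitrary metric by a chiral model, or sigma model, whose four fields are the coordinates, an ansatz going back to [9]. Their kinetic matrix is built from the given curvature and need not be positive. Ghosts are removed by Lagrange multipliers, which also stop the fields from propagating.

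In this letter the fields are unconstrained and the kinetic term is positive, and in the main results it is the canonical one. We show that fine tuning still works for every metric that obeys the null energy condition strictly (Theorem 2). We also find the least number of fields for the local analytic problem, which is nine (Theorem 4). The method of [3] is the rank one case of Theorem 1.

Several tools are borrowed. Tao [10] combined Nash's embedding theorem with an extension of the potential in normal directions to realise flows as motions in a potential well, and we apply that device to Einstein's equations. That the Bianchi identity gives the field equations for a submersion is known [11]. Section 4 adapts Janet's induction [12], whose conformal analogue is in [13].

## 2. Basic equations and the method

Let $M$ be a connected four-manifold with a metric $g$ of signature $(-+++)$. Everything is smooth unless it is called analytic. We set Einstein's constant to one, include the cosmological constant in $V$, and take the action

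$$
\int\sqrt{-g}\,d^4x\left\{\frac R2-\frac12\gamma_{AB}(\phi)\,g^{ij}\phi^A_{i}\phi^B_{j}-V(\phi)\right\},\qquad A,B=1,\dots,N. \tag{1}
$$

Latin subscripts on fields denote partial derivatives. The model is *chiral* when $\gamma$ is any positive definite metric on an $N$-dimensional target. It is *canonical* when the target is an open subset of $\mathbb R^N$ and $\gamma_{AB}=\delta_{AB}$. The equations are

$$
R_{ij}=\gamma_{AB}\phi^A_i\phi^B_j+Vg_{ij}, \tag{2}
$$

$$
\mathcal D\phi^A\equiv\Box\phi^A+\Gamma^A_{BC}\,g^{ij}\phi^B_i\phi^C_j=\gamma^{AB}V_{,B}. \tag{3}
$$

Contracting (2) with a null vector $\ell\neq0$ gives the null energy condition (NEC), $R_{ij}\ell^i\ell^j\ge0$. We call it *strict* if the inequality is strict for every such $\ell$. The question is how much more a metric must satisfy in order to solve (2), (3) for some $V$.

We first treat the value of the potential as a free function $W$ on $M$, and put

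$$
h_{ij}=R_{ij}-Wg_{ij}. \tag{4}
$$

Suppose that $h_{ij}=\gamma_{AB}\phi^A_i\phi^B_j$ for some fields $\phi$. The Einstein tensor is then $h-(\frac12\operatorname{tr}h+W)g$. Its divergence vanishes, so

$$
W_{,j}=\gamma_{AB}\,\mathcal D\phi^A\,\phi^B_j. \tag{5}
$$

Consider a solution for which $d\phi$ has constant rank $r$, and take $W=V(\phi)$. Then $h\ge0$ has rank $r$. A vector field $X$ in the kernel of $h$ satisfies $d\phi(X)=0$, so $\mathcal L_Xh=0$.

Conversely, let $h$ have these properties for some $W$. If $X,Y$ lie in the kernel, then $h([X,Y],\cdot)=-(\mathcal L_Xh)(Y,\cdot)=0$, so the kernel is integrable. Locally its leaves are the level sets of $r$ independent functions $\phi^A$, and $\mathcal L_Xh=0$ gives $h=\gamma_{AB}(\phi)\,d\phi^Ad\phi^B$ with $\gamma>0$. By (5), $W$ is constant on the leaves, so $W=V(\phi)$. Since $d\phi$ is onto, (5) is then equivalent to (3). We have proved the following.

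**Theorem 1.** *A metric is locally a solution of a chiral model with $d\phi$ of constant rank $r$ if and only if, for some $W$, the tensor (4) is positive semidefinite of rank $r$ and $\mathcal L_Xh=0$ for all $X$ in its kernel. In that case $r$ fields suffice.*

The rank is locally constant on an open dense set of any solution. Two cases illustrate the criterion.

- For an FRW metric with scale factor $K(t)$, curvature $\epsilon$ and $H=\dot K/K$,

$$
\mathrm{Ric}=2D\,dt^2+W_1g,\qquad D=-\dot H+\frac{\epsilon}{K^2},\qquad W_1=\dot H+3H^2+\frac{2\epsilon}{K^2}. \tag{6}
$$

  The strict NEC means $D>0$. The choice $W=W_1$ gives $r=1$, $\dot\phi^2=2D$ and $V=W_1$, which are the formulas of [3]. Any choice with $W_1-2D<W<W_1$ gives $r=4$.

- The Reissner–Nordström metric with charge $Q\ne0$ and area radius $\rho$ obeys the NEC, but not strictly. Here $h\ge0$ forces $W=-Q^2/\rho^4$, and then $h$ is $2Q^2/\rho^2$ times the unit sphere metric. This changes along $\partial_\rho$, which lies in the kernel. So no model (1) produces this metric, and the non-strict NEC is not sufficient.

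We now turn to canonical fields. Suppose that an embedding $\phi:M\to\mathbb R^N$ and a function $W$ satisfy

$$
\phi_i\cdot\phi_j+Wg_{ij}=R_{ij}. \tag{7}
$$

Each point of a tubular neighbourhood of $\phi(M)$ is uniquely of the form $\phi(x)+\nu$, with $\nu$ normal at $\phi(x)$. Define there

$$
V(\phi(x)+\nu)=W(x)+\nu\cdot\Box\phi(x). \tag{8}
$$

On $\phi(M)$ we have $V=W$, so (2) holds. The normal components of $\nabla V$ and $\Box\phi$ agree by (8). The tangential components agree by (5), since $\nabla V\cdot\phi_j=W_{,j}=\Box\phi\cdot\phi_j$. Hence (3) holds too, and fine tuning is reduced to equation (7).

## 3. Solutions without symmetry

We use two published results.

- *Finsler's lemma* [14]. If quadratic forms $A,B$ satisfy $A(v)>0$ whenever $B(v)=0$ and $v\neq0$, then $A-wB$ is positive definite for some real $w$.
- *Nash's theorem with Günther's bound* [15]. Every Riemannian $n$-manifold, compact or not, has a smooth isometric embedding in $\mathbb R^N$ with $N=\max\{n(n+5)/2,\ n(n+3)/2+5\}$. For $n=4$ this is 19.

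Let $g$ obey the strict NEC. By Finsler's lemma, at each point there is a number $w$ with $\mathrm{Ric}-wg>0$, and the same $w$ works nearby. The admissible values at a point form an interval. A partition of unity therefore gives a function $W$ on $M$ for which (4) is a Riemannian metric.

The identity map to $(M,h)$ with $V=W$ is now a four-field chiral solution, by (5). An isometric embedding of $(M,h)$ in $\mathbb R^{19}$ solves (7), and (8) supplies the canonical potential.

Next we consider the sign of $V$. If $V>0$, then (2) gives $\mathrm{Ric}(v,v)>0$ for all spacelike $v$. Conversely, assume this inequality, and let $w\le0$ be admissible at a point. For timelike $v$ we have $\mathrm{Ric}(v,v)>wg(v,v)\ge0$, so $\mathrm{Ric}-\delta g$ is positive on $v$ for every $\delta>0$. On the remaining directions it is positive for small $\delta$, by compactness. Thus $W$ can be taken positive, and then $V>0$ on a narrower tube.

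Finally, suppose that $h$ is complete. We make the embedding proper as in [16]. Smoothing half of a distance function gives a proper function $f$ with $|df|_h<1$. Embed the metric $h-df^2$ in $\mathbb R^{19}$ and add $f$ as a twentieth field. The image is closed, so there is a cutoff $\chi$ supported in the tube and equal to one near the image. Then $\chi V+1-\chi$ is a potential on all of $\mathbb R^{20}$, and it is positive if $V$ is.

**Theorem 2.** *Every solution of a model (1) obeys the NEC. Every spacetime that obeys the strict NEC is, on all of $M$, an exact solution of a chiral model with 4 fields and of a canonical model with 19 fields. The potential can be chosen positive if and only if $\mathrm{Ric}(v,v)>0$ for all spacelike $v$. If $h$ is complete, 20 canonical fields suffice with a potential that is smooth on all of $\mathbb R^{20}$.*

Some hypothesis is needed for the last statement. Take the flat FRW universe with $H=1+\sqrt{-t}$ for $-1<t<0$. By (6), any canonical solution has $V\le W_1\to-\infty$ and $|\dot\phi|^2\le2D=(-t)^{-1/2}$. So $\phi$ converges along comoving lines as $t\to0$, while $V$ diverges.

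The gap between the strict and the non-strict NEC closes if we allow limits. In four dimensions the metric $\tilde g=\Omega^{-2}g$ has

$$
\tilde R_{ij}=R_{ij}+\frac{2\nabla_i\nabla_j\Omega}{\Omega}+\left(\frac{\Box\Omega}{\Omega}-\frac{3\nabla^l\Omega\,\nabla_l\Omega}{\Omega^2}\right)g_{ij}. \tag{9}
$$

Let $g$ obey the NEC on a compact set $C$, and let $t$ be a function with timelike gradient. Put $\Omega=1+\delta e^{\lambda t}$. For null $\ell$ we have $dt(\ell)\ne0$, so

$$
\nabla^2\Omega(\ell,\ell)=\delta e^{\lambda t}\left[\lambda^2dt(\ell)^2+\lambda\nabla^2t(\ell,\ell)\right]>0
$$

on $C$ for a large fixed $\lambda$. Hence $\tilde g$ obeys the strict NEC on $C$, and it tends to $g$ as $\delta\to0$.

All the approximating metrics can be put into one model, in the manner of Birkhoff's universal function [17]. There are countably many compact four-manifolds with boundary up to diffeomorphism. On each of them choose a countable $C^\infty$-dense set of metrics obeying the strict NEC.

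Extend each chosen metric slightly across the boundary, apply Theorem 2, and cut its potential off outside a compact neighbourhood of the image of the compact manifold. Translations of $\mathbb R^{19}$ preserve the kinetic term, so we can move the supports into disjoint balls going to infinity. Let $V_*$ be the sum of the translated potentials. Every chosen metric solves the model with potential $V_*$. Since the NEC is preserved under $C^2$ limits, we obtain:

**Theorem 3.** *There is one smooth potential $V_*$ on $\mathbb R^{19}$ with the following property. Let $(M,g)$ admit a function with timelike gradient, as every globally hyperbolic spacetime does, and let $C\subset M$ be a compact region with smooth boundary. Then $g$ obeys the NEC on $C$ if and only if it is a $C^\infty(C)$ limit of exact solutions of the canonical model with potential $V_*$.*

## 4. The least number of fields

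### Nine fields are enough

Let $g$ be analytic and obey the strict NEC at a point. Choose a constant $w_0$ such that $S=\mathrm{Ric}-w_0g$ is positive definite there. Use normal coordinates of $S$, so that $S_{ij}=\delta_{ij}+O(|x|^2)$, and rotate them so that $g_{11}(0)\neq0$. With $W=w_0+w$, equation (7) becomes

$$
E_{ij}\equiv\phi_i\cdot\phi_j+wg_{ij}-S_{ij}=0. \tag{10}
$$

We solve it near the origin on the planes $\Pi_d$ spanned by $x^1,\dots,x^d$, raising $d$ by one at a time. Let $a,b\le d$ and $q=d(d+3)/2-1$. Call an analytic pair $(\psi,w)$ on $\Pi_d$, with $\psi\in\mathbb R^q$, *regular* if:

1. it satisfies $E_{ab}=0$;
2. $w$ and $dw$ vanish at the origin;
3. the vectors $(\psi_a,0)$ and $(\psi_{ab},g_{ab})$, $a\le b$, form a basis of $\mathbb R^{q+1}$ at the origin.

We claim that a regular pair extends to an analytic solution of (10) on $\Pi_{d+1}$, with $\phi\in\mathbb R^{q+1}$. The argument will use only that $S$ is analytic and equals $\delta_{ij}+O(|x|^2)$.

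Put $z=x^{d+1}$ and

$$
F_{ab}=\partial_zE_{ab}-\partial_aE_{zb}-\partial_bE_{za}=-2\phi_z\cdot\phi_{ab}+w_zg_{ab}+\dots \tag{11}
$$

The omitted terms are linear in $w$, $w_a$ and $\partial S$, so they vanish at the origin. On $z=0$ take $\phi=(\psi,0)$ and $\phi_z=(\xi,\mu)$ with $\xi\in\mathbb R^q$, and require

$$
E_{za}=0,\qquad F_{ab}=0,\qquad E_{zz}=0. \tag{12}
$$

The first two conditions prescribe the scalar products of $(\xi,-w_z/2)$ with the basis in condition 3. They therefore determine $\xi$ and $w_z$ as analytic functions, and both vanish at the origin. The third condition gives $\mu=(S_{zz}-wg_{zz}-|\xi|^2)^{1/2}$, which is analytic with $\mu(0)=1$.

Off $z=0$ we impose

$$
\partial_zE_{zz}=0,\qquad 2\partial_zE_{za}-\partial_aE_{zz}=0,\qquad \partial_zF_{ab}+\partial_a\partial_bE_{zz}=0. \tag{13}
$$

The third derivatives $\phi_{zab}$ cancel in the last equation. The left-hand sides are then, respectively,

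$$
2\phi_{zz}\cdot\phi_z,\qquad 2\phi_{zz}\cdot\phi_a,\qquad -2\phi_{zz}\cdot\phi_{ab}+w_{zz}g_{ab},
$$

plus terms of order at most two that contain neither $\phi_{zz}$ nor $w_{zz}$. So (13) prescribes the scalar products of $(\phi_{zz},-w_{zz}/2)$ with

$$
(\phi_z,0),\qquad(\phi_a,0),\qquad(\phi_{ab},g_{ab}). \tag{14}
$$

At the origin these form a basis of $\mathbb R^{q+2}$, by condition 3 and $\phi_z(0)=(0,1)$. Hence (13) can be solved for $\phi_{zz}$ and $w_{zz}$, and the Cauchy–Kovalevskaya theorem gives an analytic solution. From (12) and (13) we get in turn $E_{zz}\equiv0$, $E_{za}\equiv0$ and $F_{ab}\equiv0$. The last identity now reads $\partial_zE_{ab}=0$, so $E_{ab}\equiv0$. This proves the claim.

The induction starts on $\Pi_1$ with $w=0$ and $\psi=\int\sqrt{S_{11}}\,dx^1$. This pair is regular because $g_{11}(0)\ne0$.

For $d=1,2$, put $\zeta=(zx^1,\dots,zx^d,z^2)$ and apply the claim with $S-d\zeta\cdot d\zeta$ in place of $S$. This is allowed, since $d\zeta=O(|x|)$ and $\zeta_a=0$ on $z=0$. The pair $((\phi,\zeta),w)$ then solves (10) on $\Pi_{d+1}$ for the original $S$.

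This pair is again regular. Condition 2 holds because $w_z(0)=0$. For condition 3, the derivatives listed in (14) have no $\zeta$-components at the origin and span all the other directions, while $\zeta_{az}$ and $\zeta_{zz}$ span the $\zeta$-directions.

We obtain regular pairs with 4 fields on $\Pi_2$ and with 8 fields on $\Pi_3$. A last application of the claim, with $S$ itself, solves (10) with 9 fields. Since $\phi_i\cdot\phi_j=\delta_{ij}$ at the origin, $\phi$ is a local embedding, and (8) gives an analytic potential.

### Eight fields are not enough

We count Taylor coefficients of order at most $s$. A function of four variables has $n_s=\binom{s+4}{4}=s^4/24+O(s^3)$ of them, and a function of three variables has $O(s^3)$. The $s$-jets of metrics thus depend on $10n_s$ parameters.

Consider a smooth solution with at most 8 canonical or at most 3 chiral fields, near a point where $d\phi$ has constant rank. Choose harmonic coordinates $y$ centred there, with $g^{00}\neq0$. In them $\Box=g^{lm}\partial_l\partial_m$ and

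$$
R_{ij}=-\tfrac12g^{lm}\partial_l\partial_mg_{ij}+Q_{ij}(g,\partial g),
$$

with $Q$ rational. So (2) can be solved for $\partial_0^2g_{ij}$. There are two cases.

- *Rank 4.* The model is canonical, and adding constant fields we may take $N=8$. Four of the fields, say $\phi^1,\dots,\phi^4$, have an invertible Jacobian, so (5) can be solved for their second $y^0$-derivatives. Differentiate these equations and (2) at most $s-2$ times, and use induction on the number of $y^0$-derivatives. The $s$-jet of $g$ becomes a rational function of two sets of data. The first consists of the $s$-jets of $W,\phi^5,\dots,\phi^8$. The second consists of the coefficients of $g,\phi^1,\dots,\phi^4$ with at most one $y^0$-derivative. Together these are $5n_s+O(s^3)$ numbers.

- *Rank $r\le3$.* By the constant rank theorem, $h=\gamma_{ab}(\psi)\,d\psi^ad\psi^b$ and $W=W(\psi)$ for $r$ functions $\psi^a$. Here $\gamma_{ab}$ and $W$ depend on at most three variables. The same induction, applied to (2) alone, expresses the $s$-jet of $g$ through at most $3n_s+O(s^3)$ numbers.

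Returning to arbitrary coordinates $x$ adds the $(s+1)$-jet of $y(x)$, which is $4n_s+O(s^3)$ numbers. The $s$-jets of all such solutions therefore lie in a set $Z$ covered by finitely many smooth images of manifolds of dimension at most $9n_s+O(s^3)$. Fix $s$ so large that this dimension is less than $10n_s-4$.

Now let $g$ be any metric on an open set $U\subset\mathbb R^4$. For each $x\in U$ and each $s$-jet $j$, there is exactly one symmetric matrix $P$ of polynomials of degree at most $s$ such that $g+P$ has jet $j$ at $x$. It depends smoothly on $(x,j)$. The matrices that arise from $U\times Z$ lie in smooth images of dimension less than $10n_s$, so they have measure zero. If $g+P$ is a solution on some open set, then $d\phi$ has constant rank near some point of that set, and $P$ is one of these matrices.

**Theorem 4.** *(a) An analytic metric that obeys the strict NEC is, near each point, an exact solution for nine canonical fields with an analytic potential.*

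*(b) There is an integer $s$ such that, for any smooth metric $g$ on $U\subset\mathbb R^4$ and almost every polynomial perturbation $P$ of degree at most $s$, the following holds. On no open set is $g+P$ a solution with eight or fewer canonical fields, or with three or fewer chiral fields, whatever the potential.*

Small perturbations preserve the strict NEC on compact sets, and polynomial ones preserve analyticity. So nine is optimal in (a), and four is optimal in Theorem 2. The number four agrees with the count proposed in [7].

## 5. Exponential type solutions

By Theorem 2, every small perturbation of an FRW metric with $D>0$ is an exact solution on a compact region, for any sign of $\epsilon$. In some families the fields and the potential can be written down. Take

$$
ds^2=\frac{-d\tau^2+dx_1^2+dx_2^2+dx_3^2}{G(u)^2},\qquad u=-\tau+\sum_{\alpha=1}^3f_\alpha(x_\alpha), \tag{15}
$$

with $G,G',G''>0$ and three arbitrary functions satisfying $f_\alpha''>0$. The limit $f_\alpha=0$ is the flat FRW universe with $K=1/G$, $H=G'$ and $\dot H=-GG''$. So every expanding flat history with $D>0$ is included. Formula (9) gives $\mathrm{Ric}=h+Wg$ with

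$$
h=\frac{2G''}{G}\,du^2+\frac{2G'}{G}\sum_\alpha dy_\alpha^2,\qquad y_\alpha=\int\sqrt{f_\alpha''}\,dx_\alpha, \tag{16}
$$

$$
W=(3G'^2-GG'')\Big(1-\sum_\alpha f_\alpha'^2\Big)+GG'\sum_\alpha f_\alpha''. \tag{17}
$$

This is an exact chiral solution with fields $u,y_1,y_2,y_3$, target metric (16) and potential (17).

Canonical fields follow by one quadrature. Let $h=a(u)^2du^2+\sum b_\alpha(u)^2dy_\alpha^2$, with $u$ in a compact interval. Choose $0<\delta<\min b_\alpha$, put $c_\alpha=\sqrt{b_\alpha^2-\delta^2}$, and take $\omega$ so large that the root below is positive. Define

$$
\phi^0=\int\sqrt{a^2-\omega^{-2}\sum c_\alpha'^2}\;du,\qquad \phi^\alpha=\delta\,y_\alpha,\qquad \Phi_\alpha=\frac{c_\alpha}{\omega}\,e^{i\omega y_\alpha}. \tag{18}
$$

Since $|d\Phi_\alpha|^2=\omega^{-2}c_\alpha'^2du^2+c_\alpha^2dy_\alpha^2$, these ten real fields satisfy (7).

The fields $\phi^0,\dots,\phi^3$ are coordinates on the spacetime. Regard $W$, the values $\Psi_\alpha$ of $\Phi_\alpha$ on the solution, and $\Box\Psi_\alpha$ as functions of them, and put

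$$
V=W+\operatorname{Re}\sum_\alpha(\Phi_\alpha-\Psi_\alpha)\,\overline{\Box\Psi_\alpha}. \tag{19}
$$

The equations for $\Phi_\alpha$ hold by construction, and the other four follow from (5).

For exponential type expansion take $G=\sinh\lambda u$, whose FRW limit is $K=\sinh\lambda t$. Then

$$
h=2\lambda^2du^2+2\lambda\coth(\lambda u)\sum dy_\alpha^2,
$$

$$
W=\lambda^2(3+2\sinh^2\lambda u)\Big(1-\sum f_\alpha'^2\Big)+\frac\lambda2\sinh(2\lambda u)\sum f_\alpha''.
$$

When $f_\alpha=0$ only the field $\phi=\sqrt2\,\lambda u$ remains, with $V=\lambda^2[3+2\sinh^2(\phi/\sqrt2)]$. This is the flat hyperbolic sine solution of [2, 3], which is thus extended by three free functions.

## 6. Power law inflation

The law $K\propto t^m$ with $m>1$ has both inhomogeneous and anisotropic versions.

- Take $G=u^p$ in (15), with $p=m/(m-1)$ and $u>0$. Then

$$
h=\frac{2p(p-1)}{u^2}\,du^2+\frac{2p}{u}\sum dy_\alpha^2,\qquad
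W=p\,u^{2p-2}\Big[(2p+1)\Big(1-\sum f_\alpha'^2\Big)+u\sum f_\alpha''\Big].
$$

  The substitution $u=v^2$ shows that the target is hyperbolic space, whatever the $f_\alpha$. For $f_\alpha'=\beta\arctan x_\alpha$ with $0<\beta<2/(\pi\sqrt3)$, each $y_\alpha$ covers the real line and $W>0$. So $h$ is complete. By Theorem 2, the whole spacetime solves a canonical model with a smooth positive potential on $\mathbb R^{20}$.

- Take $ds^2=-dt^2+\sum t^{2m_\alpha}dx_\alpha^2$, and put $\sigma=\sum m_\alpha$, $A=\sum m_\alpha^2-\sigma$ and $B_\alpha=m_\alpha(\sigma-1)$. Then $R_{tt}=-A/t^2$ and $R_{\alpha\alpha}=B_\alpha t^{2m_\alpha-2}$, so the strict NEC means $A<\min B_\alpha$. For a constant $w$ between these two numbers,

$$
W=\frac{w}{t^2},\qquad h=(w-A)\frac{dt^2}{t^2}+\sum(B_\alpha-w)\,t^{2m_\alpha-2}dx_\alpha^2 .
$$

  This $h$ is homogeneous and hence complete. The exponents $(3,3,4)$, for instance, give $A=24$ and $\min B_\alpha=27$. Canonical fields with a smooth positive potential on $\mathbb R^{20}$ therefore support a universe that accelerates forever in every direction and never becomes isotropic. As in solid inflation [18], the fields vary in space although the metric is homogeneous.

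In both cases (18) and (19) give explicit canonical fields on any compact range of $u$ or $t$.

## 7. Conclusions

Fine tuning of the potential does not depend on the symmetry of FRW universes. With several canonical fields it reaches every spacetime that obeys the null energy condition strictly. In the limit, one potential reaches every compact region of a globally hyperbolic spacetime that obeys the condition. For the local analytic problem the least number of fields is exactly nine.

For metrics that are only smooth, we have shown only that the least number lies between 9 and 19. The potentials are tailored to the metrics and are not derived from particle physics, and the stability of the solutions has not been examined.
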